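\documentclass[12pt,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\spinc}{{\rm Spin}^c}
\newcommand{\spinct}{\mathfrak t}
\newcommand{\spincs}{\mathfrak s}
\DeclareMathOperator\Char{Char}
\DeclareMathOperator\Vor{Vor}
\DeclareMathOperator\im{Im}

\begin{document}

\title[An averaged form of Elkies' theorem]{An averaged form of Elkies' theorem and applications to rational homology spheres}
\author{Claude}
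\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a positive-definite integral lattice, take a shortest characteristic covector in each class modulo twice the lattice. We prove that, in rank $n$ and determinant $\delta$, the mean square of these covectors is largest precisely for $(n-1)\langle1\rangle\oplus\langle\delta\rangle$. If the discriminant group is prescribed and has at most one non-cyclic Sylow subgroup, the unique maximiser is the Smith normal form. The same is true of the largest of these squares and, in odd determinant, of the smallest. We deduce a sharp lower bound for the sum of the correction terms of a rational homology sphere bounding a negative-definite four-manifold, and a sharp upper bound for its Casson--Walker invariant when it is an $L$-space.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose that a rational homology three-sphere $Y$ is the boundary of a smooth negative-definite four-manifold $X$. Ozsv\'ath and Szab\'o \cite[Theorem 9.6]{osz} proved that the correction terms of $Y$ satisfy
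\begin{equation}
\label{eqn:osz}
c_1(\spincs)^2+b_2(X)\le4d(Y,\spincs|_Y)\qquad\text{for all }\spincs\in\spinc(X).
\end{equation}
To turn this into a condition on $Y$ alone, one needs to find short characteristic covectors in an unknown form of unknown rank. The model for such results is the following.

\begin{theorem}[Elkies \cite{elkies}]
A positive-definite unimodular form of rank $n$ other than $n\langle1\rangle$ has a characteristic vector of square less than $n$.
\end{theorem}

Owens and Strle \cite{os1} conjectured two extensions to determinant $\delta$. The first says that every characteristic vector is congruent modulo $2$ to one of square at most $n-1+\delta$. The second says that some characteristic covector has square at most $n-1+1/\delta$, or $n-1$ for even $\delta$. They showed that each form of determinant $3$ satisfies at least one of the two, and they later proved the second in general \cite{os2}. They also asked for stronger bounds which take into account the group presented by the form \cite[Remark 4.2]{os1}.

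Each of those statements constrains one correction term at a time. For $\delta=2$, Golla and Larson \cite{gl} found a constraint on the two correction terms together: their sum is nonnegative. Our main result, Theorem \ref{thm:main}, gives the sharp bound on the sum for every determinant. It also gives the sharp dependence on the group for a class which includes all cyclic groups and all groups of prime power order. Its topological form is as follows.

\begin{theorem}
\label{thm:top}
Let $Y$ be a rational homology sphere with $|H_1(Y;\zz)|=\delta$ which bounds a negative-definite four-manifold $X$. Assume that $\delta$ is square-free or that $H_1(X;\zz)$ is torsion-free. Then
$$\sum_{\spinct\in\spinc(Y)}d(Y,\spinct)\ge-\frac{(\delta-1)(\delta-2)}{12}.$$
If in addition $H_1(Y;\zz)$ has at most one non-cyclic Sylow subgroup, and its invariant factors are $d_1\mid d_2\mid\cdots\mid d_r$, then
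$$\frac1\delta\sum_{\spinct}d(Y,\spinct)\ge-\sum_i\frac{(d_i-1)(d_i-2)}{12d_i},$$
$$\min_\spinct d(Y,\spinct)\ge\frac14\sum_i(1-d_i),\qquad
\max_\spinct d(Y,\spinct)\ge\frac14\sum_i\Big(1-\frac1{d_i}\Big).$$
Equality in any one of these four inequalities forces the intersection form of $X$ to be diagonal.
\end{theorem}

The disk bundle over $S^2$ with Euler number $-\delta$ attains the first bound. The boundary sum of the bundles with Euler numbers $-d_i$ attains the second and third, and also the fourth when $\delta$ is odd. For groups with two or more non-cyclic Sylow subgroups we obtain bounds, but we do not determine the optimal ones; see Conjecture \ref{conj:all}.

In Section \ref{sec:main} we state the result for lattices and reduce it to estimates for the second moments of two Voronoi cells. These are proved in Section \ref{sec:moments}, using a Wronskian of theta functions and polynomial interpolation in positive characteristic. Section \ref{sec:app} contains the applications, including a return to determinant $3$.

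\section{A generalisation of Elkies' theorem}
\label{sec:main}

We first fix notation. All lattices have rank $n\ge1$ and lie in Euclidean $\rr^n$. Let $L$ be an integral lattice of determinant $\delta$, and let $L'$ be its dual. The set of \emph{characteristic covectors} is
$$\Char(L)=\{\xi\in L'\mid \xi\cdot v\equiv|v|^2 \pmod 2\ \text{ for all }v\in L\}.$$
This is a coset of $2L'$, so it consists of $\delta$ classes modulo $2L$. For each class $\chi$ put
$$m(\chi)=\min_{\xi\in\chi}|\xi|^2.$$

Write $L'/L\cong\bigoplus_{i=1}^n\zz/d_i$ with $d_1\mid\cdots\mid d_n$. Fix any prime $p$, let $q_i$ be the largest power of $p$ dividing $d_i$, and set
\begin{equation}
\label{eqn:e}
k=\frac{\delta}{q_1\cdots q_n},\qquad (e_1,\dots,e_n)=(q_1,\dots,q_{n-1},kq_n).
\end{equation}
Two cases are of particular interest. If $p\nmid\delta$, then $(e_i)=(1,\dots,1,\delta)$. If the Sylow subgroups of $L'/L$ at all primes other than $p$ are cyclic, then $e_i=d_i$ for all $i$.

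\begin{theorem}
\label{thm:main}
For every integral lattice $L$ and every prime $p$,
\begin{align}
\frac1\delta\sum_\chi m(\chi)&\le\frac13\sum_{i=1}^n\Big(e_i+\frac2{e_i}\Big),\label{eqn:mean}\\
\max_\chi m(\chi)&\le\sum_{i=1}^n e_i,\label{eqn:max}\\
\min_\chi m(\chi)&\le\sum_{i=1}^n\frac1{e_i}.\label{eqn:min}
\end{align}
In each of \eqref{eqn:mean} and \eqref{eqn:max}, equality holds if and only if $L\cong\langle e_1\rangle\oplus\cdots\oplus\langle e_n\rangle$. In \eqref{eqn:min} it holds if and only if $L$ is this lattice and $\delta$ is odd.
\end{theorem}

For $p\nmid\delta$, inequality \eqref{eqn:mean} reads
$$\sum_\chi(m(\chi)-n)\le\frac{(\delta-1)(\delta-2)}3.$$
With its equality case, this is Elkies' theorem for $\delta=1$ and the theorem of Golla and Larson for $\delta=2$. For the same $p$, inequality \eqref{eqn:max} contains the first conjecture of \cite{os1}, and \eqref{eqn:min} recovers the main theorem of \cite{os2} for odd $\delta$.

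\begin{remark}
For even $\delta$ the Smith normal form need not maximise $\min m$. The lattice $L=\sqrt2E_7'$ is odd and has $L'/L\cong(\zz/2)^6$. A characteristic covector has the form $u/\sqrt2$, where $u\ne0$ pairs evenly with $E_7$. Thus $u\in2E_7'$, and the covector has square at least $3$. The corresponding minimum for $\langle1\rangle\oplus6\langle2\rangle$ is $1$.
\end{remark}

We expect that the restriction on Sylow subgroups comes only from our method, which works at one prime.

\begin{conjecture}
\label{conj:all}
Theorem \ref{thm:main} holds for every integral lattice with $d_i$ in place of $e_i$.
\end{conjecture}

Proposition \ref{prop:exponent} below gives a partial result for the remaining groups.

For any lattice $\Lambda$, integral or not, let $\Vor(\Lambda)$ be its closed Voronoi cell at the origin, and put
$$f_\Lambda(x)=\min_{v\in\Lambda}|x-v|^2.$$
The \emph{second moment} $M(\Lambda)$ is the mean of $f_\Lambda$ over $\rr^n/\Lambda$, or equivalently the mean of $|x|^2$ over $\Vor(\Lambda)$. The case $\Lambda=L$ of the next lemma is an inequality of Autissier \cite{aut} and Magazinov \cite{mag}; the latter also determined when it is an equality. We extend it to averages over cosets.

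\begin{lemma}
\label{lem:avg}
Let $L\subset\Lambda$ be lattices, and let $g(x)$ be the mean of $f_L(x+c)$ over $c\in\Lambda/L$. Then
$$g(s)\le M(L)+2M(\Lambda)\qquad\text{for all }s\in\rr^n.$$
If equality holds for some $s$, then $\Lambda$ has an orthogonal basis.
\end{lemma}
\begin{proof}
For fixed $x$ the function $y\mapsto|y|^2-f_L(x+y)$ is a locally finite maximum of affine functions. Hence so is
$$h(y)=|y|^2+g(s)-g(s+y).$$
As $h$ is convex and $h(0)=0$, we have $h(2y)\ge2h(y)$. In other words,
$$g(s)\le2|y|^2+2g(s+y)-g(s+2y).$$
The function $g$ is $\Lambda$-periodic with mean $M(L)$, and doubling preserves Haar measure on $\rr^n/\Lambda$. Averaging over $y\in V=\Vor(\Lambda)$ gives the inequality.

Suppose that equality holds. Then $h(2y)=2h(y)$ for all $y\in V$, so $h$ is linear on each segment from $0$ to a point of $2V$. Near $0$ it is a maximum of finitely many linear functions. It therefore agrees on all of $2V$ with the support function $h_P(y)=\max_{x\in P}x\cdot y$ of a polytope $P$.

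Let $v\in\Lambda$ be a vector whose perpendicular bisector contains a facet of $V$. Periodicity of $g$ gives
$$h(y)=h(y-v)+2y\cdot v-|v|^2,\qquad h(-v)=|v|^2.$$
The point $-v$ is the centre of a facet of $2V$, so $y-v\in2V$ whenever $y$ is small and $y\cdot v\ge0$. For such $y$ we have $h(y-v)=|v|^2+h_F(y)$, where $F$ is the face of $P$ on which $x\cdot v=-|v|^2$. Writing $y^\perp$ for the component of $y$ orthogonal to $v$, we obtain
$$h_P(y)=h_F(y)+2y\cdot v=h_F(y^\perp)+y\cdot v.$$
In particular $h_P=h_F$ on $v^\perp$. Repeating the argument with $-v$ and using homogeneity gives
$$h_P(y)=h_P(y^\perp)+|y\cdot v|\qquad\text{for all }y.$$
Thus $P$ is the sum of the segment $[-v,v]$ and a polytope in $v^\perp$. It has an edge parallel to $v$, and each of its edges is parallel or orthogonal to $v$. Any two of the facet vectors $v$ are therefore parallel or orthogonal. These vectors generate $\Lambda$, so $\Lambda$ has an orthogonal basis.
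\end{proof}

The following proof uses Theorem \ref{thm:moment}, which is established independently in the next section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $w\in\Char(L)$. The numbers $m(\chi)$ are the values $4f_L(w/2+c)$ for $c\in L'/L$, and the least of them is $4f_{L'}(w/2)$. Apply Lemma \ref{lem:avg} to the pairs $L\subset L'$, $L\subset L$ and $L'\subset L'$. It bounds the mean, maximum and minimum of $m$ by
$$4M(L)+8M(L'),\qquad 12M(L),\qquad 12M(L')$$
respectively. The three inequalities now follow from Theorem \ref{thm:moment}.

For the lattice $\langle a\rangle$, the values of $m$ are $j^2/a$ with $-a<j\le a$ and $j\equiv a\pmod2$. Their mean is $(a+2/a)/3$ and their maximum is $a$. Their minimum is $1/a$ for odd $a$ and $0$ for even $a$. All three quantities are additive under orthogonal sums, so equality holds in the cases stated.

Conversely, suppose that one of the three is an equality. By Lemma \ref{lem:avg}, $L$ or $L'$ has an orthogonal basis, so $L\cong\bigoplus\langle a_i\rangle$. The $p$-parts of the $a_i$ are the $q_i$ in some order. Hence the product of any $j$ of the $a_i$ is at most the product of the $j$ largest $e_i$, with equality for $j=n$. That is, $(\log e_i)$ majorises $(\log a_i)$. Each of $a+2/a$, $a$ and $1/a$ is a strictly convex function of $\log a$. The equality case of Karamata's inequality then shows that $(a_i)$ is a permutation of $(e_i)$. For equality in \eqref{eqn:min}, every $a_i$ must also be odd.
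\end{proof}

\section{Second moments}
\label{sec:moments}

The goal of this section is the following pair of estimates.

\begin{theorem}
\label{thm:moment}
Let $L$ be an integral lattice, and define $e_i$ by \eqref{eqn:e}. Then
$$12M(L)\le\sum_{i=1}^ne_i\qquad\text{and}\qquad12M(L')\le\sum_{i=1}^n\frac1{e_i}.$$
\end{theorem}

Regev and Stephens-Davidowitz \cite[\S6.1]{rsd} bound second moments in terms of isotropic constants of symmetric convex bodies. The estimates for those constants (see \cite{km}) lose a constant factor, which \eqref{eqn:osz} cannot absorb. Like \cite{elkies} and \cite{os1}, we use theta functions instead.

For a finite set $S\subset\rr^n$, let $D(S)$ be the least possible sum of the degrees of $|S|$ polynomials which restrict to a basis for the functions on $S$. This is an affine invariant, and the polynomials may be taken to be monomials. If the polynomials of degree less than $j$ restrict to a space of dimension $r_j(S)$, then
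\begin{equation}
\label{eqn:D}
D(S)=\sum_{j\ge1}\big(|S|-r_j(S)\big).
\end{equation}

Call $x\in\rr^n$ \emph{generic} if the boundary of $x+\Vor(L)$ misses $L'$. In that case the set
\begin{equation}
\label{eqn:S}
S=L'\cap(x+\Vor(L))
\end{equation}
contains exactly one point $v_c$ of each coset $c\in L'/L$, namely the unique point of $c$ nearest to $x$.

\begin{proposition}
\label{prop:wronski}
If $L$ is integral, $x$ is generic and $S$ is given by \eqref{eqn:S}, then
$$12M(L)\le n+\frac{2D(S)}{|S|}.$$
\end{proposition}

\begin{remark}
That the mean order of a degenerating theta function is a Voronoi second moment is known from the theory of heights; see de Jong and Shokrieh \cite{djs}. For unimodular $L$ we have $D(S)=0$, and the proposition is a function field analogue of their lower bound for the Faltings height. To treat other determinants we use a Wronskian, a device which is classical in rank one \cite{ez}.
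\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:wronski}]
Write $\ee(u)=e^{2\pi iu}$. For $c\in L'/L$, $\im\tau>0$ and $z\in\cc^n$ let
$$\theta_c(\tau,z)=\sum_{v\in c}\ee\big(\tau|v|^2/2+v\cdot z\big).$$
Fix $w\in\Char(L)$. For $a,b\in L$ we have
\begin{align*}
\theta_c(\tau,z+a\tau+b)&=\ee(-\tau|a|^2/2-a\cdot z)\,\theta_c(\tau,z),\\
\theta_c(\tau+1,z)&=\epsilon_c\,\theta_c(\tau,z+w/2),\qquad|\epsilon_c|=1,\\
\theta_c(-1/\tau,z/\tau)&=(\tau/i)^{n/2}\,\ee\Big(\frac{z\cdot z}{2\tau}\Big)\sum_{c'}\frac{\ee(-c\cdot c')}{\sqrt\delta}\,\theta_{c'}(\tau,z).
\end{align*}
The second identity holds because $|v|^2-v\cdot w$ is constant modulo $2$ on $c$. The third is Poisson summation, and the matrix appearing in it is unitary.

Consider the Wronskians $\det(\partial_z^{\alpha_j}\theta_c)_{c,j}$, where $\alpha_1,\dots,\alpha_\delta$ are multi-indices. We call $\sum|\alpha_j|$ the \emph{order} of such a determinant. As $t\to\infty$,
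$$e^{\pi t(|v_c-x|^2-|x|^2)}\,(\partial_z^\alpha\theta_c)(it,-itx)\longrightarrow(2\pi i)^{|\alpha|}v_c^\alpha .$$
So some Wronskian of order $D(S)$ is not identically zero. Let $W(\tau,z)$ be a nonzero Wronskian of the least possible order $D\le D(S)$, and put $\kappa=D+n\delta/2$.

Multiplying every $\theta_c$ by the same holomorphic function $u$ multiplies $W$ by $u^\delta$. Indeed, the other terms given by the Leibniz rule involve Wronskians of lower order, and these vanish. For $a,b\in\rr^n$ define the holomorphic function
$$F_{a,b}(\tau)=\ee(\delta\tau|a|^2/2)\,W(\tau,a\tau+b).$$
The three transformation laws now show that $|F_{a,b}|$ depends only on $a$ and $b$ modulo $L$, and that
\begin{equation}
\label{eqn:F}
|F_{a,b}(\tau+1)|=|F_{a,a+b+w/2}(\tau)|,\qquad|F_{a,b}(-1/\tau)|=|\tau|^\kappa|F_{b,-a}(\tau)|.
\end{equation}
Estimating the determinant row by row gives, for $y=\im\tau\ge1$,
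\begin{equation}
\label{eqn:decay}
|F_{a,b}(\tau)|\le C_a\,e^{-\pi yG(a)},\qquad\text{where }G(a)=\sum_{c\in L'/L}f_L(a+c).
\end{equation}

Let $N$ be a multiple of $2\delta$, so that $w/2\in\frac1NL$. Let $Z_N$ be the set of pairs $(a,b)\in(\frac1NL/L)^2$ for which $F_{a,b}$ is not identically zero. Both substitutions in \eqref{eqn:F} permute $Z_N$. Choose representatives and put
$$\Psi=\prod_{(a,b)\in Z_N}\frac{F_{a,b}}{\eta^{2\kappa}},$$
where $\eta$ is Dedekind's function. Then $\Psi$ is holomorphic and not identically zero, and $|\Psi|$ is invariant under the modular group. By the maximum principle, $|\Psi|$ cannot tend uniformly to zero as $y\to\infty$. Since $|\eta|\sim e^{-\pi y/12}$, it follows from \eqref{eqn:decay} that
\begin{equation}
\label{eqn:valence}
\sum_{(a,b)\in Z_N}G(a)\le\frac\kappa6\,|Z_N|.
\end{equation}

Finally, fix $\tau_0$ such that $W(\tau_0,\cdot)$ is not identically zero. The equation $W(\tau_0,a\tau_0+b)=0$ defines a closed set of measure zero in $(\rr^n/L)^2$. The $N$-torsion points of this torus become equidistributed as $N\to\infty$, so the proportion of them which lie in $Z_N$ tends to $1$. The continuous function $G$ has mean $\delta M(L)$. Thus \eqref{eqn:valence} gives $\delta M(L)\le\kappa/6$, as required.
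\end{proof}

It remains to estimate $D(S)$. For $S\subset\zz^n$ we use the integer-valued polynomials $\binom s\alpha=\prod_i\binom{s_i}{\alpha_i}$, of degree $|\alpha|$. If some of these are linearly independent on $S$ modulo a prime, then they are independent over $\rr$.

Call a finite subset of $\zz^n$ \emph{convex} if it contains every integer point of its convex hull. Let $\ff$ be the field of rational functions over $\ff_p$ in variables $c_{ij}$, where $1\le i\le n$ and $j\ge1$. Set
$$\gamma_i=1+\sum_{j\ge1}c_{ij}t^j\in\ff[[t]],\qquad\gamma^u=\prod_i\gamma_i^{u_i}\quad(u\in\zz^n).$$
In the terminology of St\"ohr and Voloch \cite{sv}, the next lemma says that a certain order sequence is classical.

\begin{lemma}
\label{lem:curve}
If $T\subset\zz^n$ is convex and has $k$ points, then the series $\gamma^u$, $u\in T$, are linearly independent over $\ff$ modulo $t^k$.
\end{lemma}
\begin{proof}
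We use induction on $k$, the case $k=1$ being clear. Suppose that $\sum a_u\gamma^u=0$ is a nontrivial relation in $\ff[t]/(t^k)$, and let $U$ be the span of the $\gamma^u$ in this ring. Deleting a vertex of the convex hull from $T$ leaves a convex set. So by induction $U$ has dimension $k-1$ and maps isomorphically to $\ff[t]/(t^{k-1})$. Hence the relation is unique up to scale, and $t^{k-1}\notin U$.

Given $i$ and $j\ge1$, there is a derivation $\partial$ of $\ff$ which, applied to coefficients, sends $\gamma_i$ to $t^j\gamma_i$ and the other $\gamma_l$ to $0$. Applying it to the relation gives
$$t^j\sum_ua_uu_i\gamma^u=-\sum_u(\partial a_u)\gamma^u\in U.$$
Thus $U$ contains the ideal generated by $\sum a_uu_i\gamma^u$. Every nonzero ideal contains $t^{k-1}$, so this sum is zero for each $i$. By uniqueness of the relation, all $u$ with $a_u\ne0$ are congruent modulo $p$. There are at least two of them, and after translating $T$ we may assume that they lie in $p\zz^n$.

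The set $T_1=\{u\in\zz^n\mid pu\in T\}$ is convex and has $k_1\ge2$ points. Any sum of $p$ elements of $T_1$ lies in $T$, by convexity. There are at least $p(k_1-1)+1$ distinct such sums, so
$$k\ge p(k_1-1)+1>k_1.$$
Over the algebraic closure of $\ff$, the series $\sum_{u\in T_1}a_{pu}^{1/p}\gamma^u$ has $p$th power divisible by $t^k$. Since $k/p>k_1-1$, the series itself is divisible by $t^{k_1}$. Linear independence is preserved by field extension, so this contradicts the inductive hypothesis for $T_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}, first inequality]
Choose coordinates in which $L'=\zz^n$ and $L=\bigoplus d_i\zz$, and let $S$ be as in \eqref{eqn:S}. For each $r$ with $0\le r_i<q_i$, the set
$$S_r=\{u\in\zz^n\mid(r_i+q_iu_i)_i\in S\}$$
is convex and has exactly $k$ points.

Let $R=\ff[[z_1,\dots,z_n]]$, with maximal ideal $\mathfrak m$. Put $y_i=z_i^{q_i}$ and $R_0=\ff[[y_1,\dots,y_n]]$. Then $R$ is a free $R_0$-module on the elements $(1+z)^r$ with $r$ as above. Moreover $(1+z)^s=(1+z)^r(1+y)^u$ when $s_i=r_i+q_iu_i$ for all $i$.

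Let $J_0$ be the kernel of the map $R_0\to\ff[t]/(t^k)$ sending $1+y_i$ to $\gamma_i$, and let $J=J_0R$. Lemma \ref{lem:curve}, applied to each $S_r$, shows that the series $(1+z)^s$, $s\in S$, are linearly independent modulo $J$.

Since $\gamma_n-1$ has order one in $t$, the ideal $J$ contains $z_n^{kq_n}$ and elements
$$z_i^{q_i}-\phi_i(z_n^{q_n})\qquad(i<n),$$
where the $\phi_i$ are polynomials without constant term. In particular $J$ contains a power of $\mathfrak m$. As $q_i\le q_n$, replacing $z_i^{q_i}$ by $\phi_i(z_n^{q_n})$ never lowers degree. Hence $(\mathfrak m^j+J)/J$ is spanned by the monomials $z^\alpha$ with $|\alpha|\ge j$ and $0\le\alpha_i<e_i$ for all $i$. Let $N_j$ be the number of these monomials.

It follows that the span of the $(1+z)^s$ meets $\mathfrak m^j$ in dimension at most $N_j$. The coefficient of $z^\alpha$ in $(1+z)^s$ is $\binom s\alpha$, so $r_j(S)\ge\delta-N_j$. By \eqref{eqn:D},
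$$D(S)\le\sum_{j\ge1}N_j=\frac\delta2\sum_i(e_i-1),$$
and Proposition \ref{prop:wronski} completes the proof.
\end{proof}

For the dual lattice we will meet sets which occupy only a fraction of the available residue classes, and we need a corresponding saving in degree.

\begin{definition}
Let $(g_b)_{b\in B}$ be a finite family of functions from a finite set $S$ to a field, with real weights $w_b$ of mean $\bar w$, and let $c\ge0$. The family is \emph{$c$-economical} on $S$ if, for every $T\subset S$, some subfamily restricts to a basis for the functions on $T$ and has total weight at most
$$|T|\Big(\bar w-c\Big(1-\frac{|T|}{|B|}\Big)\Big).$$
\end{definition}

Necessarily $|S|\le|B|$, so the property persists when $c$ is decreased. The next proof combines a fibrewise construction of interpolation bases, as in Cerlienco and Mureddu \cite{cm}, with the two-variable Efron--Stein inequality.

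\begin{lemma}
\label{lem:product}
Let $S\subset E\times E'$ be finite. Suppose that $(h_a)_{a\in A}$ is $c$-economical on $E$, and that $(g_b)_{b\in B}$ is a family of functions on $E'$ which is $c$-economical on each fibre $S_x=\{y\mid(x,y)\in S\}$. Then the family $h_a(x)g_b(y)$, with weights $w_a+w_b$, is $c$-economical on $S$.
\end{lemma}
\begin{proof}
Let $T\subset S$, and order $B$ by nondecreasing weight. For $x\in E$, let $B_x$ be the set of $b$ such that $g_b$ is not in the span of its predecessors on $T_x$. This indexes a basis of least total weight for the functions on $T_x$. Put $E_b=\{x\mid b\in B_x\}$, and let $A_b\subset A$ index a basis for the functions on $E_b$ as in the definition.

The number of products $h_ag_b$ with $a\in A_b$ is $\sum|E_b|=\sum|B_x|=|T|$. We claim that they span the functions on $T$. Any function $h$ on $E$ is a combination of the $h_a$, $a\in A_b$, plus a function $h'$ vanishing on $E_b$. On $T$, the product $h'g_b$ is a sum of terms $h''g_{b'}$ with $b'$ preceding $b$. By induction on $b$, every product $hg_b$ lies in our span, and the claim follows.

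Let $\bar w$ be the mean of $w_a+w_b$ over $A\times B$. The basis just constructed has total weight at most
$$|T|\bar w-c\Big(2|T|-\sum_x\frac{|B_x|^2}{|B|}-\sum_b\frac{|E_b|^2}{|A|}\Big).$$
It therefore suffices to show that
$$|T|-\sum_x\frac{|B_x|^2}{|B|}-\sum_b\frac{|E_b|^2}{|A|}+\frac{|T|^2}{|A||B|}\ge0.$$
Take the incidence matrix of the relation $b\in B_x$, and add zero rows to give it size $|A|\times|B|$. From each entry subtract its row mean and its column mean, and add the overall mean. The left-hand side is the sum of the squares of the resulting entries.
\end{proof}

\begin{corollary}
\label{cor:box}
Let $Q_1,\dots,Q_n$ be powers of a prime $p$, and suppose that $S\subset\zz^n$ injects into $\prod\zz/Q_i$. Then the functions $\binom s\alpha\bmod p$, with $0\le\alpha_i<Q_i$ and weights $|\alpha|$, are $p/2$-economical on $S$.
\end{corollary}
\begin{proof}
By Lucas' theorem, these functions are products of binomial coefficients in the base $p$ digits of the residues $s_i\bmod Q_i$. By Lemma \ref{lem:product} it is enough to treat a single digit $u$, with functions $\binom ua$ of weight $p^ja$ for $0\le a<p$. On a set $T\subset\ff_p$ the first $|T|$ of them form a basis, of total weight
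$$\frac{p^j|T|(|T|-1)}2=|T|\Big(\frac{p^j(p-1)}2-\frac{p^{j+1}}2\Big(1-\frac{|T|}p\Big)\Big).$$
If there are no digits, then $|S|\le1$ and the statement is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}, second inequality]
This time choose coordinates in which $L=\zz^n$ and $L'=\bigoplus d_i^{-1}\zz$, and put $Q_i=q_n/q_i$. Let $\ell$ be a large prime, and let $t$ be the largest multiple of $\delta$ not exceeding $\ell q_n$. The lattice $\sqrt t\,L'$ is integral of determinant $t^n/\delta$. Applying Proposition \ref{prop:wronski} to it and rescaling, we get
\begin{equation}
\label{eqn:dual}
12\,t\,M(L')\le n+\frac{2D(S)}{|S|},\qquad S=L\cap(x+t\Vor(L')).
\end{equation}
Here $|S|=t^n/\delta$, no point of $S$ is on the boundary of the cell, and we may take $|x|\le1$.

The difference of two points of $S$ lies in the interior of $2\ell q_n\Vor(L')$. This interior contains no nonzero vector of $\ell q_nL'$, and $\ell q_nL'\supset\bigoplus\ell Q_i\zz$. Thus $S$ injects into $\prod\zz/\ell Q_i$, and it occupies a fraction
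$$\rho=\frac1k\Big(\frac t{\ell q_n}\Big)^n$$
of this group.

Write the points of $S$ as $s=r+\ell u$ with $0\le r_i<\ell$. For fixed $r$, the set $S_r$ of those $u$ which occur injects into $\prod\zz/Q_i$, so Corollary \ref{cor:box} applies to it with the prime $p$. All the sets $S_r$ lie in a bounded region independent of $\ell$. The bases which the corollary provides for their subsets therefore involve only finitely many nonzero integer determinants, and for large $\ell$ none of these is divisible by $\ell$. Hence the functions $\binom u\alpha\bmod\ell$, with $0\le\alpha_i<Q_i$ and weights $\ell|\alpha|$, are $\ell/2$-economical on every $S_r$.

By Corollary \ref{cor:box} with the prime $\ell$, the functions $\binom r\beta\bmod\ell$, with $0\le\beta_i<\ell$ and weights $|\beta|$, are $\ell/2$-economical on the set of all $r$. Also
$$\binom r\beta\binom u\alpha\equiv\binom s{\beta+\ell\alpha}\pmod\ell.$$
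Lemma \ref{lem:product} now yields
$$\frac{2D(S)}{|S|}\le\sum_i(\ell Q_i-1)-\ell(1-\rho).$$
Substitute this into \eqref{eqn:dual}, divide by $t$ and let $\ell\to\infty$. Since $Q_n=1$, $t/\ell\to q_n$ and $\rho\to1/k$, we obtain
$$12M(L')\le\sum_{i<n}\frac1{q_i}+\frac1{kq_n},$$
which is the desired bound.
\end{proof}

A variant of the argument comes close to Conjecture \ref{conj:all} for some of the groups not covered above.

\begin{proposition}
\label{prop:exponent}
If $q\ge d_n$ is a prime, then
$$\max_\chi m(\chi)\le12M(L)\le n+(q-1)\log_q\delta.$$
\end{proposition}
\begin{proof}
The first inequality is Lemma \ref{lem:avg}. Since $qL'\subset(q/d_n)L$, the interior of $2\Vor(L)$ contains no nonzero vector of $qL'$. The set \eqref{eqn:S} therefore injects into $L'/qL'\cong\ff_q^n$. By Proposition \ref{prop:wronski}, it suffices to show that the functions on any nonempty $T\subset\ff_q^n$ have a basis of monomials of total degree at most $\frac{q-1}2|T|\log_q|T|$.

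For $n=1$ this holds because $j-1\le(q-1)\log_qj$ for $1\le j\le q$. For larger $n$, use induction and the basis built in the proof of Lemma \ref{lem:product}. Its total degree is at most
$$\frac{q-1}2\sum_x\sum_{b\in B_x}\log_q(|B_x||E_b|).$$
There are $|T|$ terms, and the numbers $|B_x||E_b|$ sum to at most $|T|^2$. Concavity of the logarithm gives the claim.
\end{proof}

For $L'/L\cong(\zz/6)^r$ this gives $\max m\le n+5.53r$, where the conjecture predicts $n+5r$. For $(\zz/N)^r$, taking the least prime $q\ge N$, the ratio of the proved and conjectured coefficients of $r$ tends to $1$ as $N\to\infty$.

\section{Applications}
\label{sec:app}

We now return to three-manifolds, starting with the theorem stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:top}]
After a blow-up we may assume that $n=b_2(X)\ge1$. Let $L$ be $H_2(X;\zz)$ modulo torsion, with the negative of the intersection form. Under either hypothesis, $L$ has determinant $\delta$ and the restriction $H^2(X;\zz)\to H^2(Y;\zz)$ is onto; see \cite[\S5]{os2} and \cite[Lemma 3.1]{gl}. The induced surjection
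$$H^2(Y;\zz)=H^2(X;\zz)/H^2(X,Y;\zz)\longrightarrow L'/L$$
is then an isomorphism, since both groups have order $\delta$. In particular $L'/L\cong H_1(Y;\zz)$.

The first Chern class modulo torsion maps $\spinc(X)$ onto $\Char(L)$, and so induces a bijection $\spinct\mapsto\chi_\spinct$ from $\spinc(Y)$ to $\Char(L)/2L$. Inequality \eqref{eqn:osz} becomes
\begin{equation}
\label{eqn:dm}
4d(Y,\spinct)\ge n-m(\chi_\spinct).
\end{equation}
The first bound follows from \eqref{eqn:mean} with $p\nmid\delta$. For the others, apply Theorem \ref{thm:main} with a prime $p$ such that all other Sylow subgroups are cyclic; invariant factors equal to $1$ contribute nothing. Equality in any of the bounds forces equality in the corresponding part of Theorem \ref{thm:main}.
\end{proof}

\subsection{Determinant three}
When $H_1(Y;\zz)=\zz/3$, the result of \cite[Theorem 1.2]{os1} is that either the spin correction term is at least $-1/2$ or some correction term is at least $1/6$. In fact all the correction terms are bounded below by those of $L(3,1)$ with one of its two orientations.

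\begin{corollary}
Suppose that $H_1(Y;\zz)=\zz/3$ and that $Y$ bounds a negative-definite four-manifold. Let $\spinct_0$ be the spin structure, and let $\spinct_1$ be either of the other two $\spinc$ structures. Then there is a sign $\epsilon=\pm1$ such that
$$d(Y,\spinct_0)\ge-\frac\epsilon2\qquad\text{and}\qquad d(Y,\spinct_1)\ge\frac\epsilon6.$$
\end{corollary}
\begin{proof}
Put $\mu_j=m(\chi_{\spinct_j})-n$. The two non-spin classes are exchanged by negation, so they have the same value of $m$. Van der Blij's formula \cite{vdb} states that
$$\sum_{\xi\in\Char(L)/2L}e^{\pi i(|\xi|^2-n)/4}=\sqrt\delta.$$
Here it reads $e^{\pi i\mu_0/4}+2e^{\pi i\mu_1/4}=\sqrt3$, which forces $(\mu_0,\mu_1)\equiv\epsilon(2,-2/3)$ modulo $8$ for some sign $\epsilon$. Both $\mu_j$ are at most $2$ by \eqref{eqn:max}. Hence $\mu_0\le2\epsilon$ and $\mu_1\le-2\epsilon/3$, and \eqref{eqn:dm} applies.
\end{proof}

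\subsection{The Casson--Walker invariant}
Normalise the Casson--Walker invariant $\lambda$ to be $-1$ on the boundary of the negative-definite $E_8$ plumbing. Rustamov \cite[Theorem 3.3]{rus} proved that
$$\delta\,\lambda(Y)=\sum_\spinct\Big(\chi\big(HF^+_{\rm red}(Y,\spinct)\big)-\frac12d(Y,\spinct)\Big),$$
where $\chi$ now denotes Euler characteristic. The reduced groups vanish for an $L$-space, so Theorem \ref{thm:top} gives the following.

\begin{corollary}
Let $Y$ and $X$ be as in Theorem \ref{thm:top}, and suppose that $Y$ is an $L$-space. Then
$$\lambda(Y)\le\frac{(\delta-1)(\delta-2)}{24\,\delta}.$$
If $H_1(Y;\zz)$ has at most one non-cyclic Sylow subgroup, then
$$\lambda(Y)\le\sum_i\frac{(d_i-1)(d_i-2)}{24\,d_i}.$$
The first bound is attained by $-\delta$ surgery on the unknot, and the second by the connected sum of the $-d_i$ surgeries.
\end{corollary}

\subsection{Comparison of the tests}
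The following example shows that the bound on the sum does not follow from the bounds on the extreme values.

\begin{example}
Let $Y$ be the connected sum of $+11$ surgery on the unknot and an integer homology sphere with $d=-2$. Then $Y$ satisfies the bounds on $\min d$ and $\max d$ in Theorem \ref{thm:top}, but no rational homology sphere with the same correction terms as $Y$ bounds a negative-definite four-manifold.
\end{example}
\begin{proof}
The correction terms are $(j^2/11-1)/4-2$ for odd $j$ with $-9\le j\le11$; see \cite[Theorem 4.3 and Proposition 4.8]{osz}. The largest is $1/2>5/22$, and the smallest is $-49/22>-5/2$. Their sum is $-29/2$, whereas Theorem \ref{thm:top} requires at least $-15/2$.
\end{proof}

\begin{remark}
The gain from using the group can be arbitrarily large. Suppose that $H_1(Y;\zz)=(\zz/3)^r$ and that $H_1(X;\zz)$ is torsion-free. The bound of \cite{os2} is $\max d\ge(1-3^{-r})/4$, which stays below $1/4$. Theorem \ref{thm:top} gives $\max d\ge r/6$, together with $\min d\ge-r/2$ and a mean of at least $-r/18$. All three are attained by a connected sum of lens spaces.
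\end{remark}

\begin{thebibliography}{99}

\bibitem{aut} P. Autissier, \emph{Un lemme matriciel effectif}, Math. Z. \textbf{273} (2013), 355--361.

\bibitem{vdb} F. van der Blij, \emph{An invariant of quadratic forms mod 8}, Indag. Math. \textbf{21} (1959), 291--293.

\bibitem{cm} L. Cerlienco and M. Mureddu, \emph{From algebraic sets to monomial linear bases by means of combinatorial algorithms}, Discrete Math. \textbf{139} (1995), 73--87.

\bibitem{ez} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progress in Mathematics 55, Birkh\"auser, 1985.

\bibitem{elkies} N. D. Elkies, \emph{A characterization of the $\zz^n$ lattice}, Math. Res. Lett. \textbf{2} (1995), 321--326.

\bibitem{gl} M. Golla and K. Larson, \emph{3-manifolds that bound no definite 4-manifold}, arXiv:2012.12929.

\bibitem{djs} R. de Jong and F. Shokrieh, \emph{Faltings height and N\'eron--Tate height of a theta divisor}, arXiv:1810.02637.

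\bibitem{km} C. Kipp and E. Milman, \emph{A simple proof of the Slicing Theorem via Gaussian transport}, arXiv:2611.41211.

\bibitem{mag} A. Magazinov, \emph{A proof of a conjecture by Haviv, Lyubashevsky and Regev on the second moment of a lattice Voronoi cell}, arXiv:1707.03809.

\bibitem{os1} B. Owens and S. Strle, \emph{A characterisation of the $n\langle1\rangle\oplus\langle3\rangle$ form and applications to rational homology spheres}, Math. Res. Lett. \textbf{13} (2006); numbering as in arXiv:math/0312266.

\bibitem{os2} B. Owens and S. Strle, \emph{A characterisation of the $\zz^n\oplus\zz(\delta)$ lattice and definite nonunimodular intersection forms}, Amer. J. Math. \textbf{134} (2012); arXiv:0802.1495.

\bibitem{osz} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

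\bibitem{rsd} O. Regev and N. Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, arXiv:1611.05979.

\bibitem{rus} R. Rustamov, \emph{Surgery formula for the renormalized Euler characteristic of Heegaard Floer homology}, arXiv:math/0409294.

\bibitem{sv} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. \textbf{52} (1986), 1--19.

\end{thebibliography}

\end{document}
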